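\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Sz}{\mathscr S}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\fn}{\mathfrak n}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp weighted bounds for the Cauchy--Szeg\H o projection]{Sharp weighted bounds for the Cauchy--Szeg\H o projection on strongly pseudoconvex domains of class $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$, $n\ge2$, be a bounded, strongly pseudoconvex domain of class $C^2$. We prove that the Cauchy--Szeg\H o projection defined by induced Lebesgue measure, or by the Leray--Levi measure, is a Calder\'on--Zygmund operator. Its weighted $L^2$ norm grows at most linearly in the $A_2$-character of the weight, and linear growth is optimal on every such domain.

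When the reference measure is multiplied by a continuous density, we bound the norm by an explicit function of the $A_2$-character and of the modulus of continuity of the density. On the ball this function is sharp, up to constants, for every modulus. It is linear under a small log-H\"older condition, but in general it can grow arbitrarily fast. In particular, the cubic bound stated by Duong, Lanzani, Li and Wick for all continuous densities does not hold in that generality.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\Subset\C^n$, $n\ge2$, be a strongly pseudoconvex domain of class $C^2$, and let $\sigma$ be induced Lebesgue measure on its boundary $bD$. As in \cite{DLLW}, a positive continuous multiple $\omega$ of $\sigma$ is called \emph{Leray Levi-like}; the Leray--Levi measure $\lambda$ is an example. The \emph{Cauchy--Szeg\H o projection} $\Sz_\omega$ is the orthogonal projection from $L^2(bD,\omega)$ to the holomorphic Hardy space $H^2$. This paper concerns the growth of
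\[
\N_\omega(t):=\sup\big\{\|\Sz_\omega\|_{L^2(bD,\psi\sigma)\to L^2(bD,\psi\sigma)}:\ [\psi]_{A_2}\le t\big\},\qquad t\ge1 .
\]

Building on the method of Kerzman and Stein \cite{KS}, Lanzani and Stein \cite{LS} proved that $\Sz_\omega$ is bounded on $L^p(bD,\omega)$ for $1<p<\infty$. Wagner and Wick \cite{WW} obtained $A_p$-weighted bounds for $\Sz_\sigma$, without explicit dependence on the weight. Stockdale and Wagner \cite{SW} proved the weak type $(1,1)$ estimate when $bD$ is of class $C^3$. Sharp bounds for $\Sz_\sigma$ on the ball are in \cite{Xu}. The closest earlier work is that of Duong, Lanzani, Li and Wick, whose main result \cite[Theorem 1.1]{DLLW} states that
\begin{equation}\label{cubic}
\N_\omega(t)\le C(D,\omega)\,t^3\qquad\text{for every Leray Levi-like }\omega .
\end{equation}
They add that $3$ can be lowered to any number greater than $2$, but that minimal smoothness prevents the power $2$.

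We show that the regularity of the boundary is no obstruction: for $\sigma$ and for $\lambda$ the correct power is $1$, as in Hyt\"onen's $A_2$ theorem \cite{Hy}. The regularity of the density is an obstruction, and we measure its effect.

\subsection{Statement of the main results}
The measures $\sigma$ and $\lambda$ are both boundary fluxes of vector fields with bounded divergence. We call such measures \emph{flux measures}; see Section \ref{S2}.

\begin{theorem}\label{A}
Let $D\subset\C^n$, $n\ge2$, be a bounded, strongly pseudoconvex domain of class $C^2$, and let $\mu$ be $\sigma$, $\lambda$ or any other flux measure. Then
\[
c\,t\le\N_\mu(t)\le C\,t,\qquad t\ge1,
\]
where $c,C>0$ depend only on $D$ and $\mu$.
\end{theorem}

A \emph{modulus} is a continuous, concave, nondecreasing function $\eta$ on $[0,\infty)$ with $\eta(0)=0$. We say that $\Lambda$ has modulus $\eta$ if $|\Lambda(z)-\Lambda(w)|\le\eta(|z-w|)$. Put
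\begin{equation}\label{Gamma}
\Gamma_\eta(t):=\sup_{0<r<1}\ r^{1/t}\int_r^1\exp\Big(\int_r^s\eta(u)\,\frac{du}u\Big)\frac{ds}s .
\end{equation}

\begin{theorem}\label{B}
Let $D$ and $\mu$ be as in Theorem \ref{A}, and let $\omega=\Lambda\mu$, where $\Lambda\ge1$ has modulus $\eta$. Then
\[
\N_\omega(t)\le A\,\Gamma_{C\eta}(t),\qquad t\ge1 .
\]
Here $C$ depends only on $D$ and $\mu$, while $A$ may also depend on $\Lambda$ and $\eta$.
\end{theorem}

Every continuous function on $bD$ has a modulus, and constant multiples of $\omega$ define the same projection. Thus Theorem \ref{B} covers all Leray Levi-like measures. It is sharp in the following sense.

\begin{theorem}\label{C}
Let $D$ be the unit ball of $\C^n$, $n\ge2$. There are $c,t_0>0$, depending only on $n$, such that for every modulus $\eta$ with $\eta(2)\le1$ some $\Lambda\ge1$ with modulus $\eta$ satisfies
\[
\N_{\Lambda\sigma}(t)\ge c\,\Gamma_{c\eta}(t),\qquad t\ge t_0 .
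\]
Moreover, for any nondecreasing function $\Phi\ge1$ there is a positive continuous $\Lambda$ with $\N_{\Lambda\sigma}(t)/\Phi(t)\to\infty$ as $t\to\infty$.
\end{theorem}

If $\eta(r)=a/\log(1/r)$ for small $r$, direct computation gives, for large $t$,
\[
\Gamma_\eta(t)\approx t\ \ (a<1),\qquad \Gamma_\eta(t)\approx t\log t\ \ (a=1),\qquad \Gamma_\eta(t)\approx t^a\ \ (a>1).
\]
So the linear bound holds whenever $\limsup_{r\to0}\eta(r)\log(1/r)<1/C$. This includes all Dini continuous densities. If $\eta(r)=(\log(1/r))^{-\gamma}$ for small $r$, with $0<\gamma<1$, then $\log\Gamma_\eta(t)\approx t^{1/\gamma-1}$. We do not determine the best constants in front of $\eta$ in Theorems \ref{B} and \ref{C}.

Theorem \ref{C} contradicts \eqref{cubic}. In \cite[Section 4]{DLLW}, the $L^1\to L^\infty$ norm of the remainder $\mathcal R^s_\epsilon$ and the $L^p$ norm of $\Sz_\omega$ are absorbed into a constant $C(\omega,D)$, although $\epsilon$, $s$ and $p$ vary with the weight. Our proofs use no estimate from that paper.

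Quantitative extrapolation \cite[Theorem 9.5.3]{Gra} turns our upper bounds into $L^p$ bounds. For instance, for $1<p<\infty$,
\[
\|\Sz_\mu\|_{L^p(bD,\psi\sigma)\to L^p(bD,\psi\sigma)}\lesssim[\psi]_{A_p}^{\max\{1,\frac1{p-1}\}} .
\]

\subsection{Further results}
Theorem \ref{kernel} gives pointwise size and H\"older estimates for the kernel of $\Sz_\mu$. By Calder\'on--Zygmund theory \cite{CW}, $\Sz_\sigma$ and $\Sz_\lambda$ are then of weak type $(1,1)$ on domains of class $C^2$. The proof combines Pinchuk's scaling \cite{Pi} with a blow-up argument in the style of Simon \cite{Si}. No modulus of continuity of the second derivatives enters, because for a flux measure constants are almost orthogonal to our test functions.

Theorem \ref{B} rests on a sparse bound whose coefficients depend on the scale (Proposition \ref{sparse}). We freeze the density as one freezes coefficients in elliptic theory (compare \cite{DK}). The stopping time argument adapts ideas from \cite{Sh,Le,CCDO}, and the weighted estimate uses parallel stopping cubes as in the $A_p$--$A_\infty$ theory \cite{HL}. In Theorem \ref{C} the density is built from a prescribed holomorphic function, in analogy with the elliptic examples of \cite{Me,JMV}.

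\subsection{Organization of this paper}
Section \ref{S2} contains background. Section \ref{S3} treats the kernel for flux measures, and Section \ref{S4} treats continuous densities. Theorems \ref{A}--\ref{C} are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

Fix a $C^2$ defining function $\rho$ for $D$, strictly plurisubharmonic near $\overline D$. Write $\av{\partial\rho(z),v}=\sum_l v_l\,\partial\rho(z)/\partial z_l$.

\medskip\noindent$\bullet$ \emph{A quasi-distance.} For $z,w\in\overline D$ put $\delta(z)=|\rho(z)|^{1/2}$ and
\[
d(z,w)=\big(\delta(z)^2+\delta(w)^2+|\av{\partial\rho(z),w-z}|+|w-z|^2\big)^{1/2}.
\]
Since $\partial\rho$ is Lipschitz, $d$ is symmetric and satisfies the triangle inequality, both up to constants. On $bD$ it is comparable to the quasi-distance of \cite{LS}, and boundary balls of radius $R\le1$ have measure $\approx R^{2n}$. Using $\rho(y)$ and $\operatorname{Im}\av{\partial\rho(z),y-z}$ as two real coordinates gives
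\begin{equation}\label{vol}
\int_{\{y\in D:\,d(z,y)<R\}}\delta(y)^{-s}\,dV(y)\lesssim R^{2n+2-s},\qquad 0\le s<2 .
\end{equation}

\medskip\noindent$\bullet$ \emph{The Hardy space.} The space $H^2$ consists of the holomorphic functions whose nontangential maximal function is in $L^2(bD,\sigma)$. We identify them with their boundary values \cite{St}. The theorem of \cite{LS}, that $\Sz_\omega$ is bounded on $L^p$ for $1<p<\infty$, will be used only to know that certain suprema are finite.

\medskip\noindent$\bullet$ \emph{Flux measures.} A Leray Levi-like measure $\mu$ is a \emph{flux measure} if there are $a_1,\dots,a_n\in C(\overline D)$ such that
\[
d\mu=\frac1{|\nabla\rho|}\sum_l a_l\frac{\partial\rho}{\partial\bar z_l}\,d\sigma,
\qquad h:=\sum_l\frac{\partial a_l}{\partial\bar z_l}\in L^\infty(D),
\]
with derivatives taken as distributions. For $\sigma$, take $a_l\in C^1$ equal to $4|\nabla\rho|^{-1}\partial\rho/\partial z_l$ near $bD$. The measure $\lambda$ is given by the continuous $(n,n-1)$-form $(2\pi i)^{-n}\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}$. Mollifying $\rho$ shows that its differential is the bounded form $(2\pi i)^{-n}(\bar\partial\partial\rho)^n$, so $\lambda$ is a flux measure as well.

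Apply the divergence theorem on $\{\rho<-\epsilon\}$ and let $\epsilon\to0$. For $F\in H^2$ and $k$ holomorphic near $\overline D$ this gives
\begin{equation}\label{flux}
(F,k)_\mu:=\int_{bD}F\bar k\,d\mu=\int_DF\Big(\sum_la_l\overline{\partial_lk}+h\bar k\Big)dV .
\end{equation}

\medskip\noindent$\bullet$ \emph{Muckenhoupt weights.} Let $\psi_B$ denote the mean of $\psi$ over a boundary ball $B$, and set $[\psi]_{A_2}=\sup_B\psi_B(\psi^{-1})_B$, with means taken for $\sigma$. Passing to a comparable measure, or to a power of a comparable quasi-distance, changes $[\psi]_{A_2}$ by a bounded factor. The sharp reverse H\"older inequality \cite[Theorem 1.1]{HPR} gives
\begin{equation}\label{RH}
\big((\psi^s)_B\big)^{1/s}\le C\psi_{CB},\qquad 1\le s\le1+c/[\psi]_{A_2}.
\end{equation}
We also need
\begin{equation}\label{RdF}
\|\Sz_\omega\|_{L^p(\sigma)\to L^p(\sigma)}\le2\,\N_\omega(Cp),\qquad p\ge4 .
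\end{equation}
This is Rubio de Francia's argument. The maximal operator $\mathcal M$ has norm $\|\mathcal M\|\lesssim p$ on $L^{(p/2)'}$. For $g\ge0$ of norm one in that space, $\psi=\sum_{j\ge0}(2\|\mathcal M\|)^{-j}\mathcal M^jg$ dominates $g$, has norm at most $2$, and satisfies $[\psi]_{A_2}\le2\|\mathcal M\|$. Hence $\int|\Sz_\omega f|^2g\,d\sigma\le2\N_\omega(Cp)^2\|f\|_p^2$.

\medskip\noindent$\bullet$ \emph{The function $\Gamma_\eta$.} Replacing $(r,s,u)$ by $(r^K,s^K,u^K)$ in \eqref{Gamma} proves the last of the relations
\begin{equation}\label{Gprop}
\Gamma_\eta(t)\ge\Gamma_0(t)=t/e,\qquad \Gamma_\eta(Kt)\le K\,\Gamma_{K\eta}(t)\quad(K\ge1).
\end{equation}

\section{Quantitative estimates for the Cauchy--Szeg\H o kernel}\label{S3}

In this section $\mu$ is a flux measure, and $S(z,w)$, $z,w\in D$, is the reproducing kernel of $H^2$ for $(\cdot,\cdot)_\mu$. Fix $0<\alpha<1$. Constants depend only on $D$, $\mu$ and $\alpha$.

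\begin{theorem}\label{kernel}
For $y,z,w\in D$ we have $|S(z,w)|\lesssim d(z,w)^{-2n}$, and
\[
|S(y,w)-S(z,w)|\lesssim\frac{d(z,y)^\alpha}{d(z,w)^{2n+\alpha}}\qquad\text{if }d(z,y)\le c\,d(z,w).
\]
The kernel extends continuously to $\overline D\times\overline D$ off the boundary diagonal, and $\Sz_\mu$ is a Calder\'on--Zygmund operator on $(bD,d,\mu)$.
\end{theorem}

We shall estimate the scale-invariant gradient
\[
\D F(z):=\sup\big\{|dF_z(v)|:\ |v|\le\delta(z),\ |\av{\partial\rho(z),v}|\le\delta(z)^2\big\}.
\]
Fix a base point $z_*\in D$. For $w\in D$ and $\tau>0$ put
\[
W(z)=\delta(z)^\alpha d(z,w)^{-2n-\alpha}+\tau/\delta(z).
\]

\begin{lemma}\label{path}
If $F$ is holomorphic, $|F(z_*)|\le1$ and $\D F\le W$, then
\begin{align}
|F(y)|&\lesssim d(y,w)^{-2n}+\tau/\delta(y),\label{pa}\\
|F(y)-F(z)|&\lesssim\frac{d(z,y)^\alpha}{d(z,w)^{2n+\alpha}}+\frac\tau{\delta(y)}+\frac\tau{\delta(z)}\quad\text{if }d(z,y)\le c\,d(z,w).\label{pb}
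\end{align}
\end{lemma}

\begin{proof}
For $z$ near $bD$ and $0\le s\le s_0$ let $z_s=z-s^2\overline{\partial\rho(z)}$. Then $\delta(z_s)\approx\delta(z)+s$ and $d(z_s,w)\approx d(z,w)+s$, and
\[
\Big|\frac d{ds}F(z_s)\Big|\lesssim\frac{W(z_s)}{\delta(z)+s}.
\]
At $s=s_0$ we reach a fixed compact subset of $D$, on which $|F|\lesssim1+\tau$. Integration gives \eqref{pa}.

For \eqref{pb}, note that $R=d(z,y)$ is small. Take $s=KR$ with $K$ a large constant. Go from $z$ to $z_s$, along the segment to $y_s$, and back to $y$. By Taylor's formula, on the segment we have $\delta\approx R$, and $v=y_s-z_s$ satisfies $|v|\lesssim R$ and $|\av{\partial\rho,v}|\lesssim R^2$. On the whole path $d(\cdot,w)\approx d(z,w)$. Adding the three contributions gives \eqref{pb}.
\end{proof}

We next construct test functions. For $z$ near $bD$ write $\delta=\delta(z)$, let $L_z$ be the complex Hessian of $\rho$ at $z$, and set
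\[
p_z(w)=2\av{\partial\rho(z),w-z}+\sum_{j,l}\frac{\partial^2\rho(z)}{\partial z_j\partial z_l}(w_j-z_j)(w_l-z_l),\qquad g_z=2\delta^2-p_z .
\]
Uniformly in $z$,
\begin{equation}\label{taylor}
\rho(w)=-\delta^2+\Re p_z(w)+L_z(w-z)+o(|w-z|^2).
\end{equation}
So there is $r_0>0$ such that $\Re g_z(w)\ge\delta^2-\rho(w)+c|w-z|^2$ for $|w-z|\le r_0$. If also $w\in\overline D$, then $|g_z(w)|\approx d(z,w)^2$.

Choose a linear map $A_z:\C^n\to\C^{n-1}$ that annihilates $\overline{\partial\rho(z)}$ and satisfies $|A_zv|^2=L_z(v)$ when $\av{\partial\rho(z),v}=0$. After decreasing $r_0$,
\[
\zeta=(\zeta',\zeta_n)=\big(A_z(w-z)/\delta,\ p_z(w)/\delta^2\big)
\]
is a holomorphic coordinate system on $|w-z|<r_0$, and $g_z=\delta^2(2-\zeta_n)$. Put
\[
\varphi_l(\zeta)=\zeta_l(2-\zeta_n)^{-n-1}\quad(l<n),\qquad\varphi_n(\zeta)=(2-\zeta_n)^{-n-1}.
\]
Let $\chi=\chi(w-z)$ be a smooth cutoff supported in $|w-z|<r_0$ and equal to $1$ for $|w-z|\le r_0/2$. On a fixed pseudoconvex neighbourhood $\{\rho<\rho_0\}$ of $\overline D$ we have $\Re g_z\ge c$ on the support of $\bar\partial\chi$. There the form $\delta^{-2n}\varphi_l\,\bar\partial\chi$ is closed, and it is $O(\delta)$ with all its derivatives. H\"ormander's estimate and interior elliptic regularity give a solution of $\bar\partial u=\delta^{-2n}\varphi_l\,\bar\partial\chi$ with $\|u\|_{C^1(\overline D)}\lesssim\delta$. The function $k_{z,l}=\chi\delta^{-2n}\varphi_l-u$ is holomorphic near $\overline D$, and on $\overline D$
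\begin{equation}\label{kb}
|k_{z,l}|\lesssim\delta\,d(z,\cdot)^{-2n-1},\qquad|\nabla k_{z,l}|\lesssim\delta\,d(z,\cdot)^{-2n-3}.
\end{equation}
By \eqref{flux} and \eqref{vol} we have the key cancellation
\begin{equation}\label{k1}
|(1,k_{z,l})_\mu|=|(k_{z,l},1)_\mu|=\Big|\int_Dk_{z,l}\,h\,dV\Big|\lesssim\delta(z).
\end{equation}

Let $d\nu_z=\delta(z)\,d(z,\cdot)^{-2n-3}dV$ on $D$. By \eqref{vol}, $\nu_z\{d(z,\cdot)\ge R\}\lesssim\delta(z)/R$. In particular $\nu_z(D)\lesssim1$. Fix $q$ with $1<q<\min\{1/\alpha,1+1/n\}$.

\begin{lemma}\label{blow}
For every $\epsilon>0$ there is $K$ such that, if $\delta(z)<1/K$ and $F\in H^2$,
\[
\D F(z)\le K\max_l|(F,k_{z,l})_\mu|+\epsilon\|F\|_{L^q(\nu_z)} .
\]
\end{lemma}

\begin{proof}
Otherwise there are $z_j\to z_\infty\in bD$ and $F_j\in H^2$ with
\[
\D F_j(z_j)=1,\qquad\|F_j\|_{L^q(\nu_{z_j})}\le1/\epsilon,\qquad(F_j,k_{z_j,l})_\mu\to0\quad(1\le l\le n).
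\]
Use the coordinates $\zeta$ attached to $z_j$. By \eqref{taylor}, $\rho/\delta(z_j)^2$ tends locally uniformly to $\Re\zeta_n+|\zeta'|^2-1$. The limit domain is $\mathcal U=\{\Re\zeta_n+|\zeta'|^2<1\}$. In these coordinates $\nu_{z_j}$ is comparable to $d\nu=|2-\zeta_n|^{-n-3/2}dV(\zeta)$, and $|\nabla_\zeta F_j(0)|\approx1$. By Montel's theorem and Fatou's lemma, a subsequence of $F_j$ converges locally uniformly on $\mathcal U$ to a holomorphic $F\in L^q(\nu)\subset L^1(\nu)$ with $\nabla F(0)\ne0$.

By \eqref{flux} and \eqref{kb}, $(F_j,k_{z_j,l})_\mu$ is the integral of $F_j$ against a measure dominated by $C\nu_{z_j}$. Only differentiation in $\zeta_n$ gains the factor $\delta^{-2}$. Hence, in the coordinates $\zeta$, the density of this measure converges locally uniformly to $c_\infty\overline{\partial\varphi_l/\partial\zeta_n}$. The constant $c_\infty$ is a positive multiple of $\sum_ma_m\,\partial\rho/\partial\bar z_m$ at $z_\infty$, so it is nonzero. Outside a sufficiently large compact subset of $\mathcal U$, the mass of $\nu_{z_j}$ is as small as we wish for large $j$. Since $q>1$, H\"older's inequality lets us pass to the limit:
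\begin{equation}\label{orth}
\int_{\mathcal U}F\,\overline{\partial\varphi_l/\partial\zeta_n}\,dV=0,\qquad1\le l\le n .
\end{equation}

The Bergman kernel of $\mathcal U$ is
\[
B(\xi,\zeta)=c_n\Big(2-\xi_n-\bar\zeta_n-2\sum_{l<n}\xi_l\bar\zeta_l\Big)^{-n-1}.
\]
It reproduces every holomorphic $G$ with $\int|G|\,|2-\zeta_n|^{-n-1}dV<\infty$. This is the reproducing formula for integrable holomorphic functions on the ball \cite{Ru}, transported by the Cayley map. Apply it to $G=F/(1+s(2-\zeta_n))$, differentiate at $\xi=0$, and let $s\downarrow0$. The function $\partial_{\xi_l}B(0,\zeta)$ is a constant multiple of $\overline{\partial\varphi_l/\partial\zeta_n}$ and is $O(|2-\zeta_n|^{-n-3/2})$. Dominated convergence and \eqref{orth} give $\nabla F(0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Fix $w\in D$ and $\tau>0$, and let $U=S(\cdot,w)$. By the Bochner--Martinelli formula, $U$ is the projection of a bounded function. So $U\in L^p(bD)$ for every finite $p$, by \cite{LS}. The same formula with $p$ large gives $|U|\le C_w/\delta$, and Cauchy's estimates give $\D U\le C'_w/\delta$. Therefore
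\[
\Xi:=|U(z_*)|+\sup_D\D U/W<\infty .
\]

Let $z\in D$ and $R=d(z,w)\ge\delta(z)$. Summing \eqref{vol} over dyadic shells, and using our choice of $q$, we get
\[
\|d(z,\cdot)^\alpha\|_{L^q(\nu_z)}\lesssim\delta(z)^\alpha,\qquad\|1/\delta\|_{L^q(\nu_z)}\lesssim1/\delta(z),
\]
\[
\int_{d(z,y)>cR}\big(d(y,w)^{-2nq}+R^{-2nq}\big)\,d\nu_z(y)\lesssim R^{-2nq}\,\frac{\delta(z)}R .
\]
For the last bound, treat $d(y,w)\le R$ and $d(y,w)>R$ separately. Apply \eqref{pb} where $d(z,y)\le cR$ and \eqref{pa} elsewhere. Since $\alpha<1/q$, we obtain
\[
\|U-U(z)\|_{L^q(\nu_z)}\lesssim\Xi\,W(z).
\]
The reproducing property, \eqref{kb}, \eqref{k1} and \eqref{pa} give
\[
|(U-U(z),k_{z,l})_\mu|\lesssim|k_{z,l}(w)|+\delta(z)|U(z)|\lesssim\big(1+\delta(z)^{1-\alpha}\Xi\big)W(z).
\]
Apply Lemma \ref{blow} to $U-U(z)$, first choosing $\epsilon$ small and then $\delta_0<1/K$ small. These choices do not depend on $w$ or $\tau$, and they yield
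\[
\D U(z)\le(C+\Xi/2)\,W(z)\qquad\text{for }\delta(z)<\delta_0 .
\]

Let $\mathcal K\subset D$ be a compact neighbourhood of $\{\delta\ge\delta_0\}\cup\{z_*\}$, and put $E(w)=\sup_{\mathcal K}|U|$. Where $\delta\ge\delta_0$ we have $\D U\lesssim E(w)W$. Hence $\Xi\lesssim1+E(w)$. Letting $\tau\to0$ in Lemma \ref{path} proves both estimates of the theorem, with the extra factor $1+E(w)$.

This factor is bounded for $w\in\mathcal K$, because $S$ is bounded on $\mathcal K\times\mathcal K$. The size estimate then shows that $S$ is bounded on $D\times\mathcal K$. As $S(z,w)=\overline{S(w,z)}$, it follows that $E$ is bounded on all of $D$.

The H\"older estimate in both variables gives the continuous extension. Finally, in $\Sz_\mu f(z)=\int S(z,w)f(w)\,d\mu(w)$ we may let $z$ tend to a boundary point outside the support of $f$.
\end{proof}

\section{Quantitative estimates for continuous densities}\label{S4}

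Let $\omega=\Lambda\mu$ be as in Theorem \ref{B}. Write $X=bD$, $P=\Sz_\mu$ and $S=\Sz_\omega$. In this section and in the proof of Theorem \ref{B}, $C$ depends only on $D$ and $\mu$. The constant $A$ and those implied by $\lesssim$ may also depend on $\Lambda$ and $\eta$. None depends on the exponent $p$ introduced below.

By \cite{MS} there is a metric $\varrho$ on $X$ comparable to $d^\theta$ for some $0<\theta\le1$. Normalize it so that $\operatorname{diam}X\le1/2$. Balls of radius $s\le1$ have measure comparable to $s^\fn$, where $\fn=2n/\theta$. Since $|x-y|\le C\varrho(x,y)$, after replacing $\eta$ by $C\eta$ we may assume $|\Lambda(x)-\Lambda(y)|\le\eta(\varrho(x,y))$. By Theorem \ref{kernel}, the kernel of $P$ is standard for $\varrho$. We denote its H\"older exponent by $2\alpha$, where now $0<\alpha\le1/2$. Calder\'on--Zygmund theory gives $\|P\|_{L^q\to L^q}\le Cq$ for $q\ge2$.

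Put $B_j=B_j(x)=\{y:\varrho(x,y)<2^{-j}\}$ and $\eta_j=\eta(2^{-j})$. Thus $B_j=X$ for $j\le0$. Means are taken for $\mu$, and
\[
\av f_{q,B}=\big((|f|^q)_B\big)^{1/q},\qquad\mathcal M_qf(x)=\sup_{B\ni x}\av f_{q,B}.
\]
Let $0\le\chi_j\le1$ be a $2^{j+2}$-Lipschitz function that vanishes off $B_j$ and equals $1$ where $\varrho(x,\cdot)\le\frac342^{-j}$. Let $\mathcal B_i(x)$ be the class of functions $\phi$ that vanish off $B_i(x)$ and satisfy
\[
|\phi|\le\eta_i,\qquad|\phi(y)-\phi(y')|\le\eta_i\,(2^i\varrho(y,y'))^\alpha+\eta(\varrho(y,y')).
\]
We use the seminorms
\[
\{F\}_i:=\sup_{\phi\in\mathcal B_i(x)}\frac1{\mu(B_i)}\Big|\int F\phi\,d\mu\Big|\le\eta_i\av F_{1,B_i}.
\]

\begin{lemma}\label{osc}
Let $f$ be bounded, $F=Sf$, $c\in\C$, $q\ge2$ and $j\ge1$. Then
\begin{align*}
\av{F-F_{B_j}}_{q,B_j}\le{}&Cq\,\big\langle|f-c|+\eta_{j-1}(|f|+|F|)\big\rangle_{q,B_{j-1}}\\
&+C\sum_{i=0}^{j-1}2^{-\alpha(j-i)}\Big(\big\langle|f-c|+\eta_i|f|\big\rangle_{1,B_i}+\{F\}_i\Big).
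\end{align*}
\end{lemma}

\begin{proof}
We have $P(\Lambda(F-f))=0$, $PF=F$ and $P1=1$. With $\beta=\Lambda/\Lambda(x)-1$, this gives
\[
F-c=Pg,\qquad g=f-c+\beta(f-F).
\]
Write $g=g\chi_{j-1}+\sum_{i=0}^{j-2}g(\chi_i-\chi_{i+1})$. To the first term apply the $L^q$ bound for $P$.

For $y\in B_j$ and $i\le j-2$, consider the function $(P(y,\cdot)-P(x,\cdot))(\chi_i-\chi_{i+1})$. It is bounded by $C2^{i\fn}2^{-2\alpha(j-i)}$, and its increments are at most $C2^{i\fn}(2^i\varrho)^{2\alpha}$. Taking a geometric mean, we can write it as $C2^{i\fn}2^{-\alpha(j-i)}\phi$, where $\phi$ vanishes off $B_i$, is bounded by $1$, and has increments at most $(2^i\varrho)^\alpha$. Since $\Lambda(x)\ge1$, we have $\beta\phi\in\mathcal B_i(x)$. The lemma follows.
\end{proof}

Fix $p\ge4$. Let $\epsilon_0$ be small and $C_0$ large, both depending only on $D$ and $\mu$. Let $J\ge0$ be the least integer with $p\,\eta_J\le\epsilon_0$, and set
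\[
b_m=\exp\Big(C_0\sum_{m\le j<J}\eta_j\Big)\quad(m\ge0),\qquad b_m=b_0\quad(m<0).
\]
The sequence $b_m$ is nonincreasing and equals $1$ for $m\ge J$. Since $\eta_j\to0$,
\begin{equation}\label{slow}
b_i\lesssim2^{\fn(m-i)/2}\,b_m\qquad(i\le m).
\end{equation}
Call $f$ \emph{$(\kappa,m)$-regular} on a set if there $|f|\le\kappa$ and
\[
|f(y)-f(y')|\le\kappa\big((2^m\varrho(y,y'))^\alpha+\eta(\varrho(y,y'))\big).
\]

\begin{lemma}\label{local}
Let $m\ge0$, let $f$ be bounded on $X$ and $(\kappa,m)$-regular on $B_m(x_0)$, and let $F=Sf$. With all balls and seminorms centred at $x_0$,
\[
\av F_{p,B_{m+2}}\lesssim b_mT,\qquad T:=\kappa+\av F_{2,B_m}+\sum_{i=0}^m2^{-\alpha(m-i)}\big(\av f_{1,B_i}+\{F\}_i\big).
\]
\end{lemma}

\begin{proof}
Let $x\in B_{m+1}(x_0)$. We apply Lemma \ref{osc} with centre $x$ and $c=f(x)$. For $1\le i\le m+1$ we have $B_i(x)\subset B_{i-1}(x_0)$ and $\mathcal B_i(x)\subset2\mathcal B_{i-1}(x_0)$. So the terms of the sum with $i\le m+1$ contribute at most $A2^{-\alpha(j-m)}T$. For $i>m$,
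\begin{equation}\label{freg}
|f-c|+\eta_i|f|\le\kappa\big(2^{-\alpha(i-m)}+2\eta_i\big)\quad\text{on }B_i(x).
\end{equation}
Let $u_j=\av F_{2,B_j(x)}$ and $o_j=\av{F-F_{B_j(x)}}_{2,B_j(x)}$. Taking $q=2$, we get for $j\ge m+2$
\[
o_j\le A2^{-\alpha(j-m)}T+C\sum_{m<i<j}2^{-\alpha(j-i)}\big(\eta_i(u_i+\kappa)+\kappa2^{-\alpha(i-m)}\big).
\]
Also $u_{m+1}\lesssim T$ and $u_j\le Cu_{m+1}+C\sum_{l=m+2}^jo_l$. Hence
\[
u_j+\kappa\le AT+C\sum_{m<i<j}\eta_i(u_i+\kappa).
\]
Put $L=\max\{m,J\}+\lceil p\rceil$. The $\eta_i$ with $\max\{m,J\}\le i<L$ have sum at most $2\epsilon_0$. If $C_0$ is large, the discrete Gronwall inequality gives $u_j\lesssim b_mT$ for $m<j\le L$. Trivially, then, $u_j\lesssim2^{\fn(j-L)}b_mT$ for $j\ge L$.

Now take $q=p$ and $j\ge L$. Here $p\,\eta_{j-1}\le\epsilon_0$ and $p\,2^{-\alpha(j-1-m)}\le C$. So Lemma \ref{osc} and \eqref{freg} give
\begin{equation}\label{absorb}
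\av F_{p,B_j(x)}\le C\epsilon_0\av F_{p,B_{j-1}(x)}+A\,2^{\fn(j-L)}b_mT .
\end{equation}
Call $(x,j)$ admissible if $j\ge L$ and $\varrho(x,x_0)+2^{2-j}\le2^{-m-1}$. Let $\Xi$ be the supremum of $2^{-\fn(j-L)}\av F_{p,B_j(x)}$ over admissible pairs. It is finite, since $F\in L^p$ by \cite{LS}. If $(x,j)$ is admissible, then $B_{j-1}(x)$ is covered by boundedly many balls $B_{j+1}(y)$ with $y\in B_{j-1}(x)$, and each $(y,j+1)$ is admissible. Thus \eqref{absorb} gives $\Xi\le C\epsilon_0\Xi+Ab_mT$, and so $\Xi\lesssim b_mT$. To conclude, cover $B_{m+2}(x_0)$ with bounded overlap by balls $B_L(x)$ with $x\in B_{m+2}(x_0)$.
\end{proof}

Since $S$ is bounded on $L^2$, we always have $T\lesssim\kappa+2^{m\fn/2}\|f\|_2$. Moreover
\[
\int Sf\,\bar\phi\,d\mu=\int f\,\overline{S(\phi/\Lambda)}\,d\omega ,
\]
and division by $\Lambda$ preserves regularity up to a constant. Lemma \ref{local} therefore has the following two dual forms, for bounded $f$.

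First, suppose that $f$ and $\phi$ vanish off $B_i$ and that $\phi$ is $(A,i)$-regular on $X$. Covering $B_i$ by boundedly many balls $B_{i+2}(y)$ gives
\begin{equation}\label{d1}
\Big|\int Sf\,\phi\,d\mu\Big|\lesssim b_i\,\mu(B_i)\av f_{p',B_i}.
\end{equation}
Second, a function $\phi$ that vanishes off $B_{j+1}$ is zero on $B_{j+1}(y)$ for every $y\notin B_j$. Lemma \ref{local} with $\kappa=0$ applies on these balls, and gives
\begin{equation}\label{d2}
\av{S(f1_{B_{j-1}\setminus B_j})}_{2,B_{j+1}}\lesssim b_j\av f_{p',B_{j-1}},\qquad j\ge1 .
\end{equation}

\begin{lemma}\label{far}
Let $f$ be bounded, $m\ge0$, and $\gamma=\max_{0\le i\le m}b_i\av f_{p',B_i}$. Then
\[
\av{S(f1_{X\setminus B_m})}_{p,B_{m+4}}\lesssim b_m\Big(\gamma+\frac1{\mu(B_m)}\Big|\int Sf\,\chi_{m+2}\,d\mu\Big|\Big).
\]
\end{lemma}

\begin{proof}
For $0\le j\le m$ let $F_j=S(f1_{X\setminus B_j})$, so that $F_0=0$. Set
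\[
u_j=\av{F_j}_{2,B_{j+2}},\qquad o_j=\av{F_j-(F_j)_{B_{j+2}}}_{2,B_{j+2}},\qquad e_j=\frac{\int F_j\chi_{j+2}\,d\mu}{\int\chi_{j+2}\,d\mu}.
\]
Then $u_j\le|e_j|+Co_j$. By \eqref{d2},
\begin{equation}\label{step}
\av{F_j}_{2,B_{j+1}}\le u_{j-1}+A\gamma,\qquad|e_j-e_{j-1}|\le Co_{j-1}+A\gamma .
\end{equation}
For $i\le j$ write $F_j=F_i+S(f1_{B_i\setminus B_j})$. By \eqref{d1},
\begin{equation}\label{weak}
\{F_j\}_{i+2}\le\eta_iu_i+A\gamma,\qquad\{F_j\}_0+\{F_j\}_1\lesssim\gamma .
\end{equation}
Lemma \ref{osc} on $B_{j+2}$, with $q=2$ and $c=0$, now gives
\[
o_j\le A\gamma+C\sum_{0\le i<j}2^{-\alpha(j-i)}\eta_iu_i .
\]
There are finitely many indices $i$ with $\eta_i>\epsilon_0$, and their number depends only on $\eta$ and $\epsilon_0$. For these, \eqref{step} and $u_0=0$ give $u_i\lesssim\gamma$. So, with $\Theta=\max_{j\le m}2^{-\alpha(m-j)/2}u_j$, we have
\[
o_j\le A\gamma+C\epsilon_0\Theta\,2^{\alpha(m-j)/2}.
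\]
Summing the second inequality of \eqref{step} from $j+1$ to $m$ yields
\[
u_j\le|e_m|+(A\gamma+C\epsilon_0\Theta)\,2^{\alpha(m-j)/2}.
\]
Hence $\Theta\lesssim|e_m|+\gamma$. Apply Lemma \ref{local} to $f1_{X\setminus B_m}$ on $B_{m+2}$, with $\kappa=0$. By \eqref{weak}, $T\lesssim\Theta+\gamma$. Finally, \eqref{d1} allows us to replace $F_m$ by $Sf$ in $e_m$, with an error at most $A\gamma$.
\end{proof}

By \cite{HK}, $X$ carries finitely many systems of dyadic cubes, each with top cube $X$, such that every ball lies in a cube of comparable size from one of them. To a cube $Q$ with centre $x_Q$ attach an integer $m(Q)$, a nondecreasing function of its generation. We choose it so that $2^{-m(Q)}$ is comparable to the side length, $Q\subset B_{m(Q)+4}(x_Q)$, and $m(X)\le0$. Put $Q^*=B_{m(Q)}(x_Q)$. A family of cubes is \emph{sparse} if there are disjoint sets $E_Q\subset Q$ with $\mu(E_Q)\ge\mu(Q)/C$.

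\begin{proposition}\label{sparse}
For bounded $f$ and $g$ there is a sparse family $\mathcal Q$ such that
\[
\Big|\int Sf\,\bar g\,d\mu\Big|\lesssim\sum_{Q\in\mathcal Q}b_{m(Q)}^2\av f_{p',Q^*}\av g_{p',Q^*}\,\mu(Q).
\]
\end{proposition}

\begin{proof}
Work in one dyadic system, and let $I(Q)=\int_QS(f1_{Q^*})\bar g\,d\mu$. Given a cube $Q_0$, put $b=b_{m(Q_0)}$. We shall find disjoint subcubes $Q$, of total measure at most $\mu(Q_0)/2$, such that
\begin{equation}\label{rec}
\Big|I(Q_0)-\sum_QI(Q)\Big|\lesssim b^2\av f_{p',Q_0^*}\av g_{p',Q_0^*}\,\mu(Q_0).
\end{equation}
Iteration from $Q_0=X$ then proves the proposition. The remainders tend to zero, because $|I(Q)|\lesssim\|f\|_\infty\|g\|_\infty\mu(Q)$.

We may assume that both averages in \eqref{rec} equal $1$. Let $f_0=f1_{Q_0^*}$, $g_0=g1_{Q_0}$, and
\[
O=\{\mathcal M_{p'}f_0>K\}\cup\{\mathcal M_{p'}g_0>K\}.
\]
Then $\mu(O)\le CK^{-1}\mu(Q_0)$. Fix $K$ large. Let $\mathcal W$ consist of the maximal cubes with $\varrho(x_Q,X\setminus O)\ge2^{2-m(Q)}$. These Whitney cubes partition $O$. The balls $Q^*$ lie in $O$ and have bounded overlap, and two that meet have comparable radii. All cubes of $\mathcal W$ are much smaller than $Q_0$. So those that meet $Q_0$, which form a family $\mathcal W_0$, satisfy $Q\subset Q_0$ and $Q^*\subset Q_0^*$.

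Off $O$ we have $|f_0|,|g_0|\le K$ almost everywhere. For $Q\in\mathcal W$, the $L^{p'}$ averages of $f_0$ and $g_0$ over $Q$, and over any ball containing $Q$, are at most $C$. For $i<m(Q_0)$ we also have $\av{f_0}_{p',B_i(x_Q)}\le C2^{-\fn(m(Q_0)-i)/2}$. By \eqref{slow}, the quantity $\gamma$ of Lemma \ref{far}, formed for $f_0$ and $Q^*$, satisfies $\gamma\lesssim b$.

With $Q$ ranging over $\mathcal W_0$, the difference in \eqref{rec} equals
\[
\int_{Q_0\setminus O}Sf_0\,\bar g_0\,d\mu+\sum_{Q\in\mathcal W_0}\int_QS(f_01_{X\setminus Q^*})\,\bar g_0\,d\mu .
\]
Let $\chi_Q$ be the cutoff $\chi_{m(Q)+2}$ centred at $x_Q$. By H\"older's inequality and Lemma \ref{far}, the difference is at most $Ab^2\mu(Q_0)+Ab\,Y$ in absolute value, where
\[
Y=\int_{Q_0\setminus O}|Sf_0|\,d\mu+\sum_{Q\in\mathcal W_0}\Big|\int Sf_0\,\chi_Q\,d\mu\Big|=\int Sf_0\,\bar\phi\,d\mu .
\]
Here $\phi=\varepsilon1_{Q_0\setminus O}+\sum_{\mathcal W_0}\varepsilon_Q\chi_Q$, for a unimodular function $\varepsilon$ and unimodular constants $\varepsilon_Q$. The function $\phi$ is bounded by $C$ and vanishes off $Q_0^*$. By the Whitney properties it is $(C,m(Q))$-regular on $Q^*$ for every $Q\in\mathcal W$.

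Let $G=S(\phi/\Lambda)$. Then $\|G\|_2^2\lesssim\mu(Q_0)$, and Lemma \ref{local} gives $\av G_{p,Q}\lesssim b(1+\inf_Q\mathcal M_2G)$ for $Q\in\mathcal W$. Therefore
\[
Y=\int f_0\,\overline G\,d\omega\lesssim\int_{Q_0^*}|G|\,d\mu+b\int_O(1+\mathcal M_2G)\,d\mu\lesssim b\,\mu(Q_0).
\]
The last step uses the weak type $(2,2)$ of $\mathcal M_2$. This proves \eqref{rec}.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}\label{S5}

\begin{proof}[Proof of Theorem \ref{B}]
Let $[\psi]_{A_2}\le t$. Take $p=Kt$ and $s=p/(p-2)$, and put $u=\psi^{-s}$, $v=\psi^s$. If $K=K(D,\mu)$ is large, \eqref{RH} applies to $\psi$ and to $\psi^{-1}$. So every cube satisfies
\[
1\le a_Q:=u_Qv_Q\le Ct^s\le Ct .
\]
Let $f,g$ be bounded, with $\|f\|_{L^2(\psi\mu)}=\|g\|_{L^2(\psi^{-1}\mu)}=1$. In Proposition \ref{sparse}, enlarge each $Q^*$ to a dyadic cube of comparable size. Each new cube arises boundedly often, and by \eqref{slow} the coefficients change by bounded factors. It thus suffices to estimate the sum over a sparse family in one system, with $Q$ in place of $Q^*$.

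Write $u(E)=\int_Eu\,d\mu$, and similarly for $v$. Define
\[
F_Q=\Big(\frac1{u(Q)}\int_Q|f|^{p'}d\mu\Big)^{1/p'},\qquad G_Q=\Big(\frac1{v(Q)}\int_Q|g|^{p'}d\mu\Big)^{1/p'}.
\]
We have $2/p'\ge3/2$, $u^{1-2/p'}=\psi$ and $v^{1-2/p'}=\psi^{-1}$. The dyadic maximal theorem for the measures $u\mu$ and $v\mu$ gives
\begin{equation}\label{max}
\big\|\sup_QF_Q1_Q\big\|_{L^2(u\mu)}+\big\|\sup_QG_Q1_Q\big\|_{L^2(v\mu)}\le C .
\end{equation}
Since $a_Q^{1/p'}\le a_Q$, we must bound $\sum_Qb^2_{m(Q)}a_QF_QG_Q\,\mu(Q)$.

The cubes with $b_{m(Q)}=1$ contribute at most $Ct$. This follows from $\mu(Q)\le C\mu(E_Q)\le Cu(E_Q)^{1/2}v(E_Q)^{1/2}$, the Cauchy--Schwarz inequality and \eqref{max}.

The other cubes have $m(Q)<J$. Consider those with $2^k\le a_Q<2^{k+1}$. In this finite family construct principal cubes $\mathcal F$: start with the maximal cubes, and inside each principal $R$ select the maximal $Q$ with $F_Q>2F_R$. Construct $\mathcal G$ in the same way from the numbers $G_Q$. By \eqref{max},
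\[
\sum_{R\in\mathcal F}F_R^2\,u(R)+\sum_{R\in\mathcal G}G_R^2\,v(R)\le C .
\]
Let $\pi Q$ and $\pi'Q$ be the smallest cubes of $\mathcal F$ and of $\mathcal G$ that contain $Q$. By symmetry it is enough to sum over those $Q$ for which $R:=\pi'Q\subset\pi Q$. For them $\pi Q=\pi R$, $F_Q\le2F_{\pi R}$, $G_Q\le2G_R$ and $b_{m(Q)}\le b_{m(R)}$. By sparseness and the inequality $2^{k/2}\mu(R)\le u(R)^{1/2}v(R)^{1/2}$, their contribution is at most
\begin{align*}
C2^k\sum_{R\in\mathcal G}b_{m(R)}^2F_{\pi R}G_R\,\mu(R)&\le C2^{k/2}\Big(\sum_{R\in\mathcal G}b_{m(R)}^4F_{\pi R}^2\,u(R)\Big)^{1/2}\\
&\le C2^{k/2}\Big(\sum_{0\le m<J}b_m^4\Big)^{1/2}.
\end{align*}
The last step holds because cubes of one generation are disjoint. Summing over $2^k\le Ct$, and using duality and density, we obtain
\[
\N_\omega(t)\lesssim t+t^{1/2}\Big(\sum_{0\le m<J}b_m^4\Big)^{1/2}\lesssim t+\sum_{0\le m\le(J-1)/2}b_m^4 .
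\]

It remains to compare this with \eqref{Gamma}. We may assume $J\ge1$. Let $0\le m\le(J-1)/2$ and $\Sigma_m=\sum_{m\le j<J}\eta_j$. By the definition of $J$, $\Sigma_m\ge J\epsilon_0/(2Kt)$. By concavity $\eta_{j+1}\ge\eta_j/2$, so for $2^{-m-1}\le y\le2^{-m}$
\[
\int_{2^{-J}}^y\eta(x)\,\frac{dx}x\ge\frac{\Sigma_m-\eta_0}3 .
\]
With $C=3(4C_0+2K/\epsilon_0)$ it follows that
\[
b_m^4\lesssim2^{-J/t}\int_{2^{-m-1}}^{2^{-m}}\exp\Big(C\int_{2^{-J}}^y\eta(x)\,\frac{dx}x\Big)\frac{dy}y .
\]
The sum over $m$ is at most $A\Gamma_{C\eta}(t)$. By \eqref{Gprop}, so is $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The upper bound is Theorem \ref{B} with $\eta=0$. For the lower bound fix $z\in bD$. The $\bar\partial$-correction of Section \ref{S3} gives a holomorphic function $H=\chi\log g_z-u$ on $D$ with $u$ bounded. Its imaginary part is bounded, and $H=2\log d(z,\cdot)+O(1)$. Thus $H\in H^2$, and $\|H\|_{L^p(\sigma)}\ge cp$ for large $p$. By \eqref{flux}, for $y\in D$,
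\[
|\Sz_\mu\overline H(y)|=\Big|\int_{bD}H\,S(\cdot,y)\,d\mu\Big|=\Big|\int_DH\,S(\cdot,y)\,h\,dV\Big|\le C,
\]
where we used Theorem \ref{kernel}, \eqref{vol} and H\"older's inequality. So $\Sz_\mu$ maps the bounded function $H-\overline H$ to $H+O(1)$, and its $L^p$ norm is at least $cp$. Now apply \eqref{RdF}. For bounded $t$ use $\N_\mu(t)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $\Re s>0$ define the holomorphic function
\[
q(s)=\int_0^\infty\frac{s\,\eta(u)}{(s+u)^3}\,du .
\]
We have $|s+u|\ge\max\{|s|,u\}$ and $\eta(u)\le\eta(|s|)\max\{1,u/|s|\}$. Hence
\[
|q(s)|\le\frac{2\eta(|s|)}{|s|},\qquad|q'(s)|\le\frac{8\eta(|s|)}{|s|^2},\qquad q(s)\ge\frac{\eta(s)}{8s}\ \text{ for }s>0 .
\]
On the unit disc $\mathbb D$ put $v=1-|\zeta|^2$ and $\phi(\zeta)=\varepsilon q(1-\zeta)$, where $\varepsilon=\varepsilon(n)$ is small. Define
\[
\Lambda=n(n-1)-2nv\,\Re(\zeta\phi)+v^2|\phi|^2 .
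\]
Since $v\le2|1-\zeta|$,
\[
|v\phi|\le4\varepsilon\,\eta(|1-\zeta|),\qquad|\nabla(v\phi)|\le C\varepsilon\,\frac{\eta(|1-\zeta|)}{|1-\zeta|}.
\]
To compare values at $\zeta$ and $\zeta'$, use the second bound if $|\zeta-\zeta'|\le|1-\zeta|/2$, and the first otherwise. By concavity, $v\phi$ has modulus $C\varepsilon\eta$. So for small $\varepsilon$ we have $\Lambda\ge1$, and $\Lambda$ has modulus $\eta$ on $\overline{\mathbb D}$. On the sphere take $\omega=\Lambda(z_1)\sigma$.

Let $U$ be the holomorphic solution on $\mathbb D$ of
\[
U'-\phi U=\frac1{1-\zeta},\qquad U(0)=0 .
\]
Since $|\phi|\le2\varepsilon/(1-|\zeta|)$, integration along radii gives $|U|\le Cv^{-1/4}$. On the real axis,
\begin{equation}\label{Ulow}
U(1-r)=\int_r^1\exp\Big(\varepsilon\int_r^sq(u)\,du\Big)\frac{ds}s\ge\int_r^1\exp\Big(\frac\varepsilon8\int_r^s\eta(u)\,\frac{du}u\Big)\frac{ds}s .
\end{equation}

Put $a=n\zeta-v\bar\phi$. Using $\partial_\zeta v=-\bar\zeta$, one computes
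\[
-\partial_\zeta(v^{n-1}a)-\phi\,v^{n-1}a=v^{n-2}(\Lambda-n^2v).
\]
Multiply by $U\bar k$, where $k$ is a holomorphic polynomial, and integrate by parts. The boundary term vanishes because $v^{n-1}U\to0$. With $dA$ denoting area, we obtain
\[
\int_{\mathbb D}U\bar k\,\Lambda v^{n-2}dA=\int_{\mathbb D}f\bar k\,\Lambda v^{n-2}dA,\qquad f:=\frac v\Lambda\Big(\frac a{1-\zeta}+n^2U\Big).
\]
The function $f$ is bounded by a constant depending only on $n$.

For integrable $G(z_1)$ and a holomorphic polynomial $k$ on $\C^n$, averaging over the last $n-1$ variables gives
\[
\int_{bD}G(z_1)\overline{k(z)}\,d\sigma=c_n\int_{\mathbb D}G(\zeta)\overline{k(\zeta,0)}\,v^{n-2}dA .
\]
In particular $U(z_1)\in H^2$. Since polynomials are dense in $H^2$, we conclude that $\Sz_\omega(f(z_1))=U(z_1)$.

The pointwise estimate for Hardy spaces of the ball \cite[Theorem 7.2.5]{Ru} gives $r^{n/p}U(1-r)\le C\|U(z_1)\|_{L^p(\sigma)}$. By \eqref{Ulow},
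\[
\|\Sz_\omega\|_{L^p(\sigma)\to L^p(\sigma)}\ge c\,\Gamma_{\varepsilon\eta/8}(p/n).
\]
The first assertion now follows from \eqref{RdF} and \eqref{Gprop}.

For the second assertion, restrict the outer integral in \eqref{Gamma} to $[1/2,1]$. This gives $\Gamma_{c\eta}(t)\gtrsim r^{1/t-c\eta(r)}$ for $r<1/2$. Choose $r_k\downarrow0$ with $r_k^{-1/k}\ge k\,\Phi(k+1)$. Then choose a modulus $\eta\le1$ with $c\eta(r_k)\ge2/k$ for all large $k$; a least concave majorant provides one. For large $k$ and $k\le t\le k+1$ we get $\N_\omega(t)\gtrsim k\,\Phi(t)$.
\end{proof}

\end{document}
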